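\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hs}{\mathbb H}
\newcommand{\p}{\mathbb P}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Dom}{\mathcal O}
\newcommand{\HL}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathsf F}
\newcommand{\x}{\mathbf x}
\newcommand{\kk}{\mathbf k}
\newcommand{\e}{\mathsf e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\widetilde b}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

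\title[Lagrangian chaos and scalar mixing for stochastic PEs]{Lagrangian chaos and exponential scalar mixing for stochastic primitive equations with degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agresti proved that the Lagrangian flow of the stochastic 3D primitive equations (PEs) has a positive top Lyapunov exponent when every Fourier mode is forced with a power-law amplitude. We prove that six forced modes suffice and that the three Lyapunov exponents are distinct. We also prove that passive scalars are almost surely mixed at an exponential rate, uniformly in the diffusivity $\kappa$, and dissipated in a time of order $|\log\kappa|$. The results cover every finite set of modes containing these six, as well as every nonzero, sufficiently regular noise with nonincreasing spectrum. Mixing is derived from an $L^2$ spectral gap for the two-point motion, for which the kinetic energy is the only Lyapunov function needed.
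\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study transport by solutions of the stochastic primitive equations (PEs) in the layer $\Dom=\T^2_{x,y}\times(0,1)$, where $\T=\R/\Z$:
\begin{equation}\label{eq:PE}
\left\{\begin{aligned}
&\partial_tv_t+(u_t\cdot\nabla)v_t=-\nabla_{x,y}p_t+\Delta v_t+Q\dot W_t,\\
&\partial_zp_t=0,\qquad\nabla\cdot u_t=0,\qquad v_0=v.
\end{aligned}\right.
\end{equation}
The velocity $u_t=(v_t,w_t)$ has horizontal part $v_t$ and vertical part $w_t$, the pressure is $p_t$, and $Q\dot W_t$ is a Gaussian force, white in time. As in \cite{A25}, the field $v_t$ is periodic in all three variables and $w_t=0$ on $\partial\Dom$.

The PEs describe large-scale oceanic and atmospheric motion. They are globally well posed \cite{CT07,DGTZ}, but their energy is supercritical, and the known moment bounds in strong norms are weak. Despite this, Agresti \cite[Theorem 3.5]{A25} showed that the Lagrangian flow
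\[
\tfrac{\dd}{\dd t}\phi^t(\x)=u_t(\phi^t(\x)),\qquad\phi^0(\x)=\x\in\Dom,
\]
has a positive top Lyapunov exponent if \emph{every} Fourier mode $\kk$ is forced with amplitude comparable to $|\kk|^{-\alpha}$, $\alpha>6$. That paper leaves open the case of finitely many forced modes, and also the mixing of passive scalars, even for nondegenerate noise. We answer both questions.

\begin{theorem}[Lagrangian chaos -- Informal statement]
Suppose that the noise acts on the six shear flows
\begin{equation}\label{eq:six}
\begin{gathered}
(0,\cos2\pi x),\quad(\cos2\pi y,0),\quad(\cos2\pi z,0),\\
(0,\sin2\pi x),\quad(\sin2\pi y,0),\quad(\sin2\pi z,0),
\end{gathered}
\end{equation}
and that the remaining amplitudes, which may all vanish, decay in a regular way. Then $\phi^t$ has three distinct deterministic Lyapunov exponents. In particular, for every regular initial velocity and every $\x\in\Dom$,
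\[
\lim_{t\to\infty}t^{-1}\log|\nabla\phi^t(\x)|=\lambda_1>0\quad\text{a.s.}
\]
\end{theorem}

The second result concerns the passive scalar equation
\begin{equation}\label{eq:scalar}
\partial_tf_t+u_t\cdot\nabla f_t=\kappa\Delta f_t\ \text{ in }\Dom,\qquad\kappa\,\partial_zf_t=0\ \text{ on }\partial\Dom,\qquad f_0=f.
\end{equation}

\begin{theorem}[Exponential mixing -- Informal statement]
For the same noises there is $\gamma>0$ such that, for each $\kappa\in[0,1]$, almost surely
\[
\|f_t\|_{H^{-1}}\le D_\kappa e^{-\gamma t}\|f\|_{H^1},\qquad\kappa\|f_t\|_{L^2}\le D_\kappa e^{-\gamma t}\|f\|_{L^2}
\]
for all $t\ge0$ and all mean-zero $f$. Moreover, $\sup_\kappa\E D_\kappa^2<\infty$.
\end{theorem}

The precise statements are Theorems \ref{t:chaos} and \ref{t:mixing}.

\subsection{Background and contribution}
Lagrangian chaos, scalar mixing and enhanced dissipation for the 2D and the hyperviscous 3D Navier--Stokes equations are due to Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS1,BBPS2,BBPS3}, who force all high modes. Cooperman and Rowan \cite{CR} treated the 2D equations with finitely many forced modes. See also \cite{NZZ} for bounded noise and \cite{CZ} for the 2D Boussinesq system. These works use bounds on the velocity that are not known for \eqref{eq:PE}.

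For the PEs with degenerate noise, the results we know of concern the law of the velocity. Boulvard, Gao and Nersesyan \cite{BGN} considered bounded forces. Recently, Lin, Liu and Lu \cite{LLL} proved a Wasserstein spectral gap for finite-rank Brownian forcing and velocities even in $z$.

Our proof has three ingredients.

\smallskip
(1) \emph{A spectral gap in $L^2$.} The solution operator of \eqref{eq:scalar} is a contraction on $L^2$, however large the velocity is. If the two-point motion is measured in $L^2$, large excursions of the velocity therefore cost nothing, and it suffices to gain a fixed factor at each visit of $v_t$ near zero. Were there no gain, the admissible flows would preserve a state on the pseudodifferential operators of order zero, and we show that no such state exists. At $\partial\Dom$ this uses the compressibility of the surface flow. The passage from almost invariant Hilbert--Schmidt operators to invariant states is Bekka's \cite{Bek}. Pseudodifferential operators were used for mixing by random maps in \cite{BFPS,DD}.

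\smallskip
(2) \emph{Smoothing.} To construct that state, and to separate the exponents, we need transition probabilities that are continuous in total variation. We couple two nearby solutions in finite time by alternating control of low frequencies with dissipation of high ones, as in the method of Lebeau and Robbiano \cite{LR}. Compensating a perturbation by shifting the noise goes back to \cite{HM06,KNS}. The closest precedent is \cite{LLL}, where finite-dimensional Gaussian shifts, brackets of length $O(N)$ and iterated Brownian integrals are used to reach frequency $N$ at cost $e^{CN^2}$. Coupling in finite time requires a smaller cost. We obtain $e^{CN\log N}$ from the Carbery--Wright inequality \cite{CW}.

\smallskip
(3) \emph{Controllability.} The six modes \eqref{eq:six} generate all the others through the nonlinearity. The method of Agrachev and Sarychev \cite{AS}, in the scaling form of \cite{GHM,BGN}, then lets the velocity follow any prescribed field.

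\subsection{Future challenges}
It is natural to expect both theorems for every sufficiently regular noise acting on \eqref{eq:six}. We do not prove this. Assumption \ref{ass:Q}(2) leaves out spectra that decay both slowly and irregularly, such as lacunary ones with power-law amplitudes. It is used only in Lemma \ref{l:control}. Other boundary conditions and boundary noise are not treated either.

\subsection{Overview}
Section \ref{s:prelim} fixes the setting. Section \ref{s:main} states the main results and derives them from four propositions, which are proved in Sections \ref{s:gap}--\ref{s:irred}. Appendix \ref{app} contains a quantitative H\"ormander lemma.

\subsubsection*{Notation}
We write $a\lesssim b$ for $a\le Cb$, where $C$ may change from line to line. The subscript in $\P_v$ and $\E_v$ is the initial velocity. The space $L^2_0$ consists of the complex mean-zero functions in $L^2(\Dom)=L^2(\T^3)$. For passive scalars, $H^s$ is the scale defined by the Neumann Laplacian on $L^2_0$.

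\section{Preliminaries and set-up}\label{s:prelim}
\subsection{Reformulation and function analytic setting}
Let $\Hs^s$ be the space of mean-zero fields in $H^s(\T^3;\R^2)$ whose vertical average is divergence free, with norm $\|v\|_s=\|(-\Delta)^{s/2}v\|_{L^2}$. The hydrostatic Helmholtz projection $\p$ acts as the 2D Leray projection on the vertical average and fixes the other Fourier modes. Set
\begin{gather*}
w(v)=-\int_0^z\nabla_{x,y}\cdot v\,\dd z',\qquad u(v)=(v,w(v)),\\
b(v,v')=\p[(u(v)\cdot\nabla)v'],\qquad\tb(v,v')=b(v,v')+b(v',v).
\end{gather*}
For $a\in\mathbb C^2$, $k\in\Z^2$ and $m\in\Z$, write $[a;k,m]=a\,e^{2\pi i(k\cdot(x,y)+mz)}$. Then
\begin{equation}\label{eq:w}
w([a;k,m])=-\frac{k\cdot a}m\,(e^{2\pi imz}-1)\,e^{2\pi ik\cdot(x,y)}.
\end{equation}
Admissible modes with $m=0$ have $k\cdot a=0$, and the quotient is then read as $0$. Thus $u(v)$ is a divergence-free field on $\T^3$, tangent to $\{z=0\}$. The Cauchy--Schwarz inequality in $m$ gives $\|u(v)\|_{H^{s-1}(\T^3)}\lesssim\|v\|_s$ for $s\ge1$. We shall use
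\begin{align}
\|b(v,v')\|_{s-1}&\lesssim\|v\|_s\|v'\|_s&&(s\ge3),\label{eq:b1}\\
\|b(v,v)\|_{s-1}&\lesssim\|v\|_s\|v\|_{s+1}&&(s=1,2).\label{eq:b2}
\end{align}
The first bound holds because $H^{s-1}(\T^3)$ is an algebra. The second follows from \cite[Lemma 5.2]{A25}.

The curl of a field in $C_c^\infty(\Dom;\R^3)$ has the form $u(\psi)$ with $\psi\in\Hs^0$ smooth. Cutting off a vector potential gives the following fact.
\begin{enumerate}
\item[(L)] On a small ball in $\Dom$, every affine divergence-free field agrees with some $u(\psi)$, where $\psi$ is smooth and $u(\psi)$ is supported in the doubled ball.
\end{enumerate}

\subsection{Probabilistic set-up}
Let $a_1,a_2$ be the standard basis of $\R^2$, and let $(\e_j)$ be the real orthonormal Fourier basis of $\Hs^0$. Each $\e_j$ is a multiple of $\cos(2\pi\kk\cdot\x)$ or $\sin(2\pi\kk\cdot\x)$, with polarisation $a_1$ or $a_2$ if $k_z\ne0$, and $\kk^\perp$ otherwise. We put $|j|=|\kk|$ and denote by $\Pi_N$ the projection onto the modes with $|j|\le N$. Let $\mathcal Z_0$ index the modes \eqref{eq:six}. The noise is
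\[
QW_t=\sum_jX_jW^j_t,\qquad X_j=Q\e_j=q_j\e_j,\qquad q_j\ge0,
\]
with independent standard Brownian motions $W^j$.

\begin{assumption}\label{ass:Q}
We have $\sigma>\frac92$ and $\sum_jq_j^2|j|^{2\sigma'}<\infty$ for some $\sigma'>\sigma$. Moreover:
\begin{enumerate}[{\rm(1)}]
\item $q_j>0$ for $j\in\mathcal Z_0$.
\item At least one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $q_j\lesssim\exp(-|j|^a)$ for some $a>0$.
\item There is $C_Q\ge1$ such that $q_{j'}\le C_Qq_j$ whenever $|j|>C_Q$ and $|j'|\ge C_Q|j|$.
\end{enumerate}
\end{enumerate}
\end{assumption}

Condition (2) holds if finitely many modes are forced, or if $q_j$ is comparable to a nonincreasing function of $|j|$. It is unaffected by changing finitely many $q_j$. So the setting of \cite[Assumption 2.2]{A25} is included, together with the mid-frequency degeneracy anticipated there. Assumption \ref{ass:Q} is in force from now on.

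We use two further results from \cite{A25}. Neither requires nondegeneracy.
\begin{enumerate}
\item[(A1)] \cite[Proposition 3.1]{A25} For each $v\in\Hs^\sigma$, \eqref{eq:PE} has a unique global solution in $C([0,\infty);\Hs^\sigma)\cap L^2_{\rm loc}([0,\infty);\Hs^{\sigma+1})$. It is a Feller Markov process on $\Hs^\sigma$.
\item[(A2)] \cite[Theorem 4.2]{A25} Every invariant probability measure $\mu$ satisfies $\int\|\nabla u(v)\|_{L^p}^p\,\dd\mu(v)<\infty$ for $1\le p<\frac43$.
\end{enumerate}
It\^o's formula for the kinetic energy gives
\begin{equation}\label{eq:energy}
\E_v\|v_t\|_0^2\le e^{-t}\|v\|_0^2+C_0,\qquad\E_v\int_t^{t+1}\|v_s\|_1^2\,\dd s\lesssim1+\|v\|_0^2.
\end{equation}
The mild form of the equation is
\begin{equation}\label{eq:mild}
v_t=e^{t\Delta}v-\int_0^te^{(t-s)\Delta}b(v_s,v_s)\,\dd s+\Gamma_t,\qquad\Gamma_t=\int_0^te^{(t-s)\Delta}Q\,\dd W_s.
\end{equation}
Here $\E\sup_{s\le t}\|\Gamma_s\|_\sigma^p\lesssim t^{p/2}$ for every $p\ge2$. By \eqref{eq:b1} and $\|e^{t\Delta}\|_{\Hs^{\sigma-1}\to\Hs^\sigma}\lesssim t^{-1/2}$, equation \eqref{eq:mild} is locally solvable by contraction for any continuous path $\Gamma$. The pairs $(v,\Gamma)\in\Hs^\sigma\times C([0,T];\Hs^\sigma)$ for which the solution exists on $[0,T]$ form an open set, on which it depends continuously on $(v,\Gamma)$. For a control $h\in L^2(0,T;\Hs^0)$, we write $\Gamma[h]_t=\int_0^te^{(t-s)\Delta}Qh_s\,\dd s$.

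\section{Statement of the main results and strategy}\label{s:main}
\subsection{Lagrangian chaos and scalar mixing}
Let $s_1\ge s_2\ge s_3$ denote singular values.

\begin{theorem}[Lagrangian chaos with simple spectrum]\label{t:chaos}
Under Assumption \ref{ass:Q}, there are deterministic numbers $\lambda_1>\lambda_2>\lambda_3$ with sum zero such that, for every $v\in\Hs^\sigma$, $\x\in\Dom$ and $\xi\in\R^3\setminus\{0\}$, almost surely
\begin{gather*}
\lim_{t\to\infty}\frac1t\log s_i(\nabla\phi^t(\x))=\lambda_i\qquad(i=1,2,3),\\
\lim_{t\to\infty}\frac1t\log|\nabla\phi^t(\x)\xi|=\lambda_1>0,\qquad\lim_{t\to\infty}\frac1t\log|(\nabla\phi^t(\x))^{-\top}\xi|=-\lambda_3>0.
\end{gather*}
\end{theorem}

This contains \cite[Theorems 3.5 and 3.6]{A25}. Next, let $S_{s,t}$ be the solution operator of \eqref{eq:scalar} on $L^2_0$ from time $s$ to time $t$, and let $S_t=S_{0,t}$.

\begin{theorem}[Exponential mixing and enhanced dissipation]\label{t:mixing}
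Under Assumption \ref{ass:Q}, there are $C,\gamma>0$ such that the following hold for all $v\in\Hs^\sigma$ and $\kappa\in[0,1]$.
\begin{enumerate}[{\rm(1)}]
\item For all $f,g\in L^2_0$ and $t\ge0$,
\[
\E_v|\langle S_tf,g\rangle|^2\le C(1+\|v\|_0^2)\,e^{-\gamma t}\,\|f\|_{L^2}^2\|g\|_{L^2}^2.
\]
\item There is a random variable $D_\kappa$ with $\E_vD_\kappa^2\le C(1+\|v\|_0^2)$ such that a.s.
\[
\|S_t\|_{H^1\to H^{-1}}+\kappa\|S_t\|_{L^2_0\to L^2_0}\le D_\kappa e^{-\gamma t}\quad\text{for all }t\ge0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness]
None of the three pairs in \eqref{eq:six} can be omitted from Theorem \ref{t:mixing}. Suppose $v=0$ and only two pairs are forced. Then $v_t$ is independent of $z$, or has the form $(v^1_t(y,z),0)$ or $(v_t^1(z),v_t^2(x,z))$. In each case $w_t=0$, so functions of $z$ are not mixed.

For $\kappa=0$ and stationary velocity, mixing cannot be faster than exponential. Indeed, $\int_0^t\|\nabla u_s\|_{L^{5/4}}\,\dd s=O(t)$ a.s.\ by (A2) and Birkhoff's theorem. By \cite{IKX}, bounded nonzero data satisfy $\|f_t\|_{H^{-1}}\ge c_f\exp(-C_f\int_0^t\|\nabla u_s\|_{L^{5/4}}\,\dd s)$.
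\end{remark}

\subsection{Outline and proofs of Theorems \ref{t:chaos} and \ref{t:mixing}}
The \emph{Jacobian process} started at $(v,\x,A)\in\Hs^\sigma\times\Dom\times\SL_3(\R)$ is the Markov process
\[
(v_t,\x_t,A_t)=(v_t,\phi^t(\x),\nabla\phi^t(\x)A).
\]

\begin{proposition}[Strong Feller -- Jacobian process]\label{p:SF}
For every $t>0$, the law of $(v_t,\x_t,A_t)$ is continuous in total variation as a function of $(v,\x,A)$.
\end{proposition}

\begin{proposition}[Approximate controllability]\label{p:control}
For all $v',v'',\psi\in\Hs^\sigma$ and $\eta>0$, there is $c>0$ such that
\[
\P_v\Big(\int_0^1\|v_t-\psi\|_\sigma\,\dd t<\eta,\ \|v_1-v''\|_\sigma<\eta\Big)\ge c\quad\text{whenever }\|v-v'\|_\sigma\le c.
\]
\end{proposition}

\begin{proposition}[Weak irreducibility]\label{p:irred}
For all $R,\eps>0$, there is $T\ge1$ such that $\inf\{\P_v(\|v_T\|_\sigma\le\eps):v\in\Hs^\sigma,\ \|v\|_0^2\le R\}>0$.
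\end{proposition}

Let $\mathscr K$ be the space of Hilbert--Schmidt operators on $L^2_0$. For Borel maps $\FF:\Hs^\sigma\to\mathscr K$ with $\|\FF(v)\|_{\mathscr K}\lesssim1+\|v\|_0^2$, define the \emph{two-point semigroup}
\[
\TT_t\FF(v)=\E_v[S_t^*\,\FF(v_t)\,S_t].
\]
The Markov property gives $\TT_{t+s}=\TT_t\TT_s$. Since $S_t$ is a contraction,
\begin{equation}\label{eq:dom}
\|\TT_t\FF(v)\|_{\mathscr K}\le\E_v\|\FF(v_t)\|_{\mathscr K}.
\end{equation}

\begin{proposition}[Local spectral gap]\label{p:gap}
There is $\eps>0$ such that $\|\TT_2\FF(v)\|_{\mathscr K}\le1-\eps$ whenever $\kappa\in[0,1]$, $\|v\|_\sigma\le\eps$ and $\sup\|\FF\|_{\mathscr K}\le1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:chaos}]
\emph{Step 1: Existence of the exponents.} By Propositions \ref{p:SF} and \ref{p:irred}, each sublevel set of $\|v\|_0^2$ is small: at some time, the laws of $v_t$ started from any two of its points have a uniformly positive overlap. By \eqref{eq:energy} and Harris' theorem \cite[Theorem 1.5]{HMS}, there is a unique invariant probability measure $\mu$ on $\Hs^\sigma$. It has full support by Proposition \ref{p:control}.

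Incompressibility makes $\mu\otimes\mathrm{Leb}$ invariant for $(v_t,\x_t)$. It is ergodic for the time-one chain. Indeed, by Proposition \ref{p:SF}, the indicator of an invariant set agrees a.e.\ with a continuous function. This function takes values in $\{0,1\}$ on the connected space $\Hs^\sigma\times\Dom$, so it is constant.

For $t\le1$ we have $\log|(\nabla\phi^t(\x))^{\pm1}|\le\int_0^1|\nabla u_s(\x_s)|\,\dd s$, which is integrable by (A2). The multiplicative ergodic theorem yields deterministic exponents $\lambda_1\ge\lambda_2\ge\lambda_3$ with sum zero.

\smallskip
\emph{Step 2: All initial conditions.} Fix $\xi_0\ne0$. Let $\Theta(v,\x,A)$ be the probability that $s_i(A_t)$, $|A_t\xi_0|$ and $|A_t^{-\top}\xi_0|$ have exponential growth rates $\lambda_i$, $\lambda_1$ and $-\lambda_3$, respectively. This event is shift invariant, so $\Theta$ is fixed by the Markov semigroup. By Proposition \ref{p:SF}, $\Theta$ is continuous.

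In the multiplicative ergodic theorem, all vectors outside a proper subspace grow at the top rate. By Fubini's theorem, $\Theta=1$ a.e.\ for $\mu\otimes\mathrm{Leb}\otimes\mathrm{Haar}$. Hence $\Theta\equiv1$. Varying $A$ gives all the stated limits.

\smallskip
\emph{Step 3: Simplicity.} Suppose $\lambda_1=\lambda_2$. Consider the Feller chain $Z_n=(v_n,\x_n,\nabla\phi^n(\x)E)$, where $E$ is a plane through the origin of $\R^3$. Since the Grassmannian is compact, it has an ergodic stationary measure projecting onto $\mu\otimes\mathrm{Leb}$. After a Borel choice of orthonormal bases, $\nabla\phi^n(\x)|_E$ is a log-integrable $\mathrm{GL}_2(\R)$-valued cocycle. By Step 2, its top exponent is $\lambda_1$ and its determinant grows at rate $-\lambda_3=2\lambda_1$. Its two exponents therefore coincide.

Ledrappier's theorem (\cite{Led}; see also \cite[Theorem 3.18]{BBPS1}) says that a log-integrable cocycle with equal extreme exponents, over an ergodic chain driven by i.i.d.\ noise, preserves a measurable family of projective probability measures indexed by the state. So there are probability measures $\nu_Z$ on the lines of $E$ such that, for almost every $Z=(v,\x,E)$,
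\[
(\nabla\phi^1(\x))_*\nu_Z=\nu_{Z_1}\quad\text{a.s.}
\]
Fix such a $Z$ and define the Borel map $\Psi(v',\x',A')=(A')^{-1}_*\nu_{(v',\x',A'E)}$. If $AE=E$, the Jacobian process started at $(v,\x,A)$ satisfies $\Psi(v_1,\x_1,A_1)=A^{-1}_*\nu_Z$ a.s.

For $A$ near $\mathrm{Id}$, the laws started at $(v,\x,A)$ and $(v,\x,\mathrm{Id})$ are not mutually singular, by Proposition \ref{p:SF}. Thus $A^{-1}_*\nu_Z=\nu_Z$. The restrictions of these matrices generate $\SL(E)$, which preserves no probability measure on the projective line. This contradiction shows $\lambda_1>\lambda_2$.

The same argument for $A_t^{-\top}$ gives $\lambda_2>\lambda_3$. Since the sum vanishes, $\lambda_1>0>\lambda_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mixing}]
All constants below are independent of $\kappa$.

\smallskip
\emph{Step 1: Proof of (1).} We use a weighted norm, as in \cite{HM11}. Take $\eps$ from Proposition \ref{p:gap}, $R=4C_0$, and $T$ from Proposition \ref{p:irred}. By \eqref{eq:dom}, there is $\delta\in(0,1)$ such that $\sup\|\FF\|_{\mathscr K}\le1$ implies
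\[
\|\TT_{T+2}\FF(v)\|_{\mathscr K}\le1-\delta\,\mathbf 1_{\{\|v\|_0^2\le R\}}.
\]
Let $c=\delta/(2C_0)$ and $\mathsf V(v)=1+c\|v\|_0^2$. If $\|\FF\|_{\mathscr K}\le\mathsf V$, apply the last bound to $\FF/\mathsf V$, and apply \eqref{eq:dom} and \eqref{eq:energy} to $\FF-\FF/\mathsf V$. This gives
\[
\|\TT_{T+2}\FF(v)\|_{\mathscr K}\le1-\delta\,\mathbf 1_{\{\|v\|_0^2\le R\}}+\tfrac\delta2+\tfrac c2\|v\|_0^2\le(1-\tfrac\delta6)\mathsf V(v).
\]
Iterating, $\|\TT_t\FF(v)\|_{\mathscr K}\lesssim e^{-\gamma_0t}\mathsf V(v)$ for some $\gamma_0>0$. For the constant map $\FF=\langle\cdot,g\rangle g$, we have $\langle\TT_t\FF(v)f,f\rangle=\E_v|\langle S_tf,g\rangle|^2$. This proves (1).

\smallskip
\emph{Step 2: Almost sure mixing.} Let $(\mathsf f_i)_{i\ge1}$ be the trigonometric Neumann eigenbasis of $L^2_0$, whose eigenvalues $\vartheta_i$ are comparable to $i^{2/3}$. The coefficients $c_{il}(t)=\langle S_t\mathsf f_i,\mathsf f_l\rangle$ satisfy $|\dot c_{il}|\lesssim\vartheta_l(1+\|v_t\|_1)$. By (1) and \eqref{eq:energy},
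\[
\E_v\sup_{[n,n+1]}|c_{il}|^2\le\E_v\int_n^{n+1}\big(|c_{il}|^2+2|c_{il}||\dot c_{il}|\big)\,\dd t\lesssim\vartheta_l\,e^{-\gamma_0n/2}\,\mathsf V(v).
\]
Now $\|S_t\|^2_{H^3\to H^{-3}}\le\sum_{i,l}\vartheta_i^{-3}\vartheta_l^{-3}|c_{il}|^2$, and $\sum_l\vartheta_l^{-2}<\infty$. Interpolation with the $L^2$ contraction yields
\begin{equation}\label{eq:mix}
\E_v\sup_{t\in[n,n+1]}\|S_t\|^2_{H^1\to H^{-1}}\lesssim e^{-\gamma_0n/6}\,\mathsf V(v).
\end{equation}

\emph{Step 3: Enhanced dissipation.} For $n\ge2$, average the identity $\langle S_nf,g\rangle=\langle S_{s,t}S_sf,S_{t,n}^*g\rangle$ over $s\in[0,1]$ and $t\in[n-1,n]$. The energy inequality $2\kappa\int_0^1\|S_sf\|_{H^1}^2\,\dd s\le\|f\|_{L^2}^2$ and its adjoint version give
\[
4\kappa^2\|S_n\|^2_{L^2_0\to L^2_0}\le\int_0^1\!\int_{n-1}^n\|S_{s,t}\|^2_{H^1\to H^{-1}}\,\dd t\,\dd s.
\]
By the Markov property, \eqref{eq:mix} and \eqref{eq:energy}, the right side has mean $O(e^{-\gamma_0n/6}\mathsf V(v))$. Also, $\|S_t\|_{L^2_0\to L^2_0}$ is nonincreasing in $t$. Take $\gamma=\gamma_0/24$ and let $D_\kappa$ be the best constant in (2). Summing over $n$ gives the bound on $\E_vD_\kappa^2$.
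\end{proof}

\section{Spectral gap for the two-point motion}\label{s:gap}
\subsection{Auxiliary results}
Let $U_tf=f\circ(\phi^t)^{-1}$, a unitary operator on $L^2(\T^3)$. The first lemma shows that a scalar which loses little energy is nearly transported.

\begin{lemma}\label{l:diff}
Let $I=\int_0^t\|\nabla u_s\|_{L^\infty}\,\dd s$. For all $\kappa\ge0$ and $f\in L^2_0$,
\[
\|S_tf-U_tf\|_{L^2}^2\le(1+e^{2I})\big(\|f\|_{L^2}^2-\|S_tf\|_{L^2}^2\big).
\]
\end{lemma}

\begin{proof}
All norms are in $L^2$. Assume $\kappa>0$, and set $f_s=S_sf$ and $g_s=U_sU_t^*f_t$. Test \eqref{eq:scalar} with $\Delta f_s$. Since $w_s=\partial_zf_s=0$ on $\partial\Dom$, we get $\|\nabla f_t\|\le e^I\|\nabla f_s\|$ for $s\le t$. Hence $\|\nabla g_s\|\le e^I\|\nabla f_t\|\le e^{2I}\|\nabla f_s\|$. From $\frac{\dd}{\dd s}\langle f_s,g_s\rangle=-\kappa\langle\nabla f_s,\nabla g_s\rangle$ we obtain
\[
\big|\|f_t\|^2-\langle U_tf,f_t\rangle\big|\le\kappa e^{2I}\int_0^t\|\nabla f_s\|^2\,\dd s=\tfrac12e^{2I}(\|f\|^2-\|f_t\|^2).
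\]
Expanding $\|f_t-U_tf\|^2$ concludes the proof.
\end{proof}

Let $\Psi^0$ be the algebra of classical pseudodifferential operators of order zero on $\T^3$. Its norm closure contains the compact operators, and the principal symbol identifies the quotient with $C(\T^3\times\mathbb S^2)$.

For smooth $\psi\in\Hs^0$, let $g_\psi$ be the time-one flow of $u(\psi)$, and let $V_\psi f=f\circ g_\psi^{-1}$. The map $B\mapsto V_\psi^*BV_\psi$ preserves $\Psi^0$. It acts on principal symbols by composition with
\begin{equation}\label{eq:lift}
(\x,\xi)\mapsto\Big(g_\psi(\x),\frac{(\nabla g_\psi(\x))^{-\top}\xi}{|(\nabla g_\psi(\x))^{-\top}\xi|}\Big).
\end{equation}
A \emph{state} is a positive linear functional $\omega$ on the bounded operators of $L^2(\T^3)$ with $\omega(\mathrm{Id})=1$.

\begin{lemma}[No invariant state]\label{l:state}
No state $\omega$ vanishes on the projection onto the constants and satisfies $\omega(V_\psi^*BV_\psi)=\omega(B)$ for all $B\in\Psi^0$ and all smooth $\psi$.
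\end{lemma}

\begin{proof}
Suppose that $\omega$ is such a state.

\smallskip
\emph{Step 1: $\omega$ vanishes on compact operators.} On compact operators, $\omega=\mathrm{tr}(\varrho\,\cdot)$ for a positive trace-class operator $\varrho$. It satisfies $\varrho1=0$ and commutes with every $V_\psi$. Its kernel, an element of $L^2(\Dom^2)$, is therefore invariant under $g_\psi\times g_\psi$.

Let $\x\ne\x'$ be points of $\Dom$. By (L), some $g_\psi$ translates a ball around $\x$ by any given small vector and fixes a ball around $\x'$, and vice versa. So the kernel is a.e.\ constant near $(\x,\x')$. The complement of the diagonal in $\Dom^2$ is connected, so the kernel is constant. Since $\varrho1=0$, we get $\varrho=0$.

\smallskip
\emph{Step 2: The interior.} By Step 1, $\omega$ defines a probability measure $\mathfrak m$ on $\T^3\times\mathbb S^2$ that is invariant under all the maps \eqref{eq:lift}. For $\psi=(\sin2\pi(y-c),0)$, the $n$-th iterate fixes $y$ and sends $\xi$ to the direction of
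\[
\big(\xi_1,\ \xi_2-2\pi n\,\xi_1\cos2\pi(y-c),\ \xi_3\big).
\]
Poincar\'e recurrence for $c=0$ and $c=\frac14$ gives $\xi_1=0$ $\mathfrak m$-a.e. By symmetry, $\xi_2=0$ $\mathfrak m$-a.e. The support of $\mathfrak m$ is invariant, so $\nabla_{x,y}w(\psi)(\x)=0$ for every smooth $\psi$ and every $(\x,\xi)$ in it. By (L), the support lies over $\{z=0\}$.

\smallskip
\emph{Step 3: The boundary.} On $\{z=0\}$, the admissible field $\psi=(\sin2\pi(x-c)\cos2\pi z,0)$ generates the flow $\dot x=\sin2\pi(x-c)$. Its recurrent points satisfy $x\in\{c,c+\frac12\}$. Taking $c=0$ and $c=\frac14$ gives a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{p:gap}}
Suppose that the proposition fails. Then there are $\kappa_n\in[0,1]$, $v^n\to0$ in $\Hs^\sigma$ and $\FF_n$ with $\sup\|\FF_n\|_{\mathscr K}\le1$ such that
\[
K_n=\TT_2\FF_n(v^n)\quad\text{satisfies}\quad\|K_n\|_{\mathscr K}\to1.
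\]
In expressions indexed by $n$, the initial velocity is $v^n$ and the diffusivity is $\kappa_n$. We extend elements of $\mathscr K$ by zero on the constants. Using the Hilbert--Schmidt product, we put $\omega_n(B)=\langle BK_n,K_n\rangle$ for bounded operators $B$.

\smallskip
\emph{Step 1: $U_tK_nU_t^*$ is asymptotically a function of $v_t$.} Fix $t\in[1,2]$ and let $\FF_{n,t}=\TT_{2-t}\FF_n$. Since $K_n=\TT_t\FF_{n,t}(v^n)$,
\[
\|K_n\|_{\mathscr K}^2=\E\langle\FF_{n,t}(v_t),S_tK_nS_t^*\rangle.
\]
Both factors have norm at most one. Therefore, in probability,
\[
\|S_tK_nS_t^*-\FF_{n,t}(v_t)\|_{\mathscr K}\to0,\qquad\|S_tK_nS_t^*\|_{\mathscr K}\to1.
\]
In particular, $\|S_tK_n\|_{\mathscr K}$ and $\|S_tK_n^*\|_{\mathscr K}$ tend to one.

The variables $I$ of Lemma \ref{l:diff} are tight in $n$, by continuous dependence on $v^n$. Summing that lemma over an orthonormal basis shows that $(S_t-U_t)K_n$ and $(S_t-U_t)K_n^*$ tend to zero in $\mathscr K$, in probability. So does $U_tK_nU_t^*-\FF_{n,t}(v_t)$. For every bounded $B$, it follows that
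\begin{equation}\label{eq:function}
\E\big|\omega_n(U_t^*BU_t)-\chi_n(v_t)\big|\to0,\qquad\chi_n(v)=\langle B\FF_{n,t}(v),\FF_{n,t}(v)\rangle.
\end{equation}
Note that $|\chi_n|\le\|B\|$.

\smallskip
\emph{Step 2: Continuity with respect to the velocity.} Fix $B\in\Psi^0$ and a smooth $\psi$. We claim that, for $t\ge1$,
\begin{equation}\label{eq:egorov}
\|U_t^*BU_t-V_\psi^*BV_\psi\|\le C_{B,\psi}\Big(\int_0^1\|v_s-\psi\|_\sigma\,\dd s+\int_1^t\|v_s\|_\sigma\,\dd s\Big).
\end{equation}
The Calder\'on--Coifman--Meyer estimate \cite[Section 3.6]{Tay} states that $\|[a,P]\|_{L^2\to L^2}\lesssim\|a\|_{W^{1,\infty}}$, uniformly for $P$ in a bounded set of pseudodifferential operators of order one. For divergence-free $u$,
\[
[u\cdot\nabla,B]=\sum_i\big(u_i[\partial_i,B]+[u_i,B\partial_i]\big),
\]
so $\|[u\cdot\nabla,B]\|\lesssim\|u\|_{W^{1,\infty}}$. The operators $B_s=V_{(1-s)\psi}^*BV_{(1-s)\psi}$, $s\in[0,1]$, form a bounded family in $\Psi^0$. In the weak sense,
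\[
\tfrac{\dd}{\dd s}U_s^*B_sU_s=U_s^*\,[u(v_s-\psi)\cdot\nabla,B_s]\,U_s.
\]
Integrate over $[0,1]$, and use the same identity with $\psi=0$ on $[1,t]$. This gives \eqref{eq:egorov}.

\smallskip
\emph{Step 3: Asymptotic invariance.} Let $\eta>0$. By \eqref{eq:mild}, there are $t_0\in(0,1)$ and a ball $\mathcal U$ around $0$ in $\Hs^\sigma$ such that $\P_v(\int_0^{t_0}\|v_s\|_\sigma\,\dd s>\eta)\le\eta$ for $v\in\mathcal U$. By Proposition \ref{p:SF}, we may shrink $\mathcal U$ so that the laws of $v_{t_0}$ under $\P_v$ and $\P_0$ are $\eta$-close in total variation for $v\in\mathcal U$. Put $t=1+t_0$ and
\[
\Omega_\psi=\Big\{\int_0^1\|v_s-\psi\|_\sigma\,\dd s<\eta,\ v_1\in\mathcal U\Big\}.
\]
Proposition \ref{p:control} gives $\liminf_n\P_{v^n}(\Omega_\psi)>0$, so \eqref{eq:function} persists after conditioning on $\Omega_\psi$. By \eqref{eq:egorov} and the Markov property at time one,
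\begin{align*}
\E[\omega_n(U_t^*BU_t)\mid\Omega_\psi]&=\omega_n(V_\psi^*BV_\psi)+O(\eta),\\
\E[\chi_n(v_t)\mid\Omega_\psi]&=\E_0\chi_n(v_{t_0})+O(\eta),
\end{align*}
with constants depending only on $B$ and $\psi$. The number $\E_0\chi_n(v_{t_0})$ does not depend on $\psi$. Comparing with the case $\psi=0$ and letting $\eta\to0$, we conclude that
\[
\omega_n(V_\psi^*BV_\psi)-\omega_n(B)\to0.
\]
A weak-$*$ cluster point of $(\omega_n)$ is then a state of the kind excluded by Lemma \ref{l:state}.\qed

\section{Strong Feller for the Jacobian process}\label{s:SF}
\subsection{Generation of the Fourier modes}
\begin{lemma}\label{l:modes}
There is $C$ such that every $\e_j$ is a linear combination of products
\[
\tb(\e_{j_1},\tb(\e_{j_2},\dots,\tb(\e_{j_{r-1}},\e_{j_r})\dots)),\qquad j_1,\dots,j_r\in\mathcal Z_0,\quad1\le r\le C|j|,
\]
with coefficients of total absolute value at most $C^{|j|}$. A product of length $r$ lies in the range of $\Pi_r$.
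\end{lemma}

\begin{proof}
The last claim follows from \eqref{eq:w}. For the first, we may use complex coefficients and then take real parts. Let $l\perp l'$ be unit vectors of $\Z^2$ and let $n=\pm1$. By \eqref{eq:w}, applying $(2\pi i)^{-1}\tb([l';l,0],\cdot)$ and $(2\pi i)^{-1}\tb([a_1;0,n],\cdot)$ to $[a;k,m]$ gives, respectively,
\begin{align}
&\p\big[(l'\cdot k)a+(a\cdot l)l';\,k+l,\,m\big],\tag{H}\\
&\p\big[k_1a-\tfrac nm(k\cdot a)a_1;\,k,\,m+n\big]+\tfrac nm(k\cdot a)[a_1;k,n].\tag{V}
\end{align}
If $a\perp k$, then (V) equals $k_1[a;k,m+n]$. Let $d=(1,1)$ and $d'=(1,-1)$. We generate the modes in six steps.
\begin{enumerate}
\item Iterating (V) on the forced mode $[a_2;a_1,0]$ gives $[a_2;a_1,m]$ for all $m$.
\item Applying (H) with $l=a_2$, $l'=a_1$ to these gives $[d;d,m]$ for $m\ne0$.
\item Applying (V) with $n=-1$ to $[d;d,1]$ gives $[d';d,0]-[d';d,-1]-[d;d,-1]$. Remove the last term by step (2), shift by (V), and sum. This gives $[d';d,m]-[d';d,0]$ for all $m$.
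\item For $m\ne0$, (H) with $l=-a_2$, $l'=a_1$ turns this difference into $[2a_1-a_2;a_1,m]+[a_2;a_1,0]$. With step (1), we have $[a;a_1,m]$ for all $a$ and all $m\ne0$.
\item If $m\ne0$ and $l'\cdot k\ne0$, the map on polarisations in (H) has an inverse of norm at most $2$. Every $k\ne0$ is reached from $a_1$ by $O(|k|)$ such moves: go through $(1,k_2)$ if $k_2\ne0$, and through $(1,1)$ and $(k_1,1)$ otherwise. Also, (H) sends $[l;-l,m]$ to $[l';0,m]$. We now have all modes with $m\ne0$.
\item If $k_1\ne0$, (V) gives $[k^\perp;k,0]$ from $[k^\perp;k,1]$. Finally, for $k_2\ne0$, (H) with $l=-a_1$, $l'=a_2$ sends $[(k_2,-1);(1,k_2),0]$ to $k_2^2[a_1;(0,k_2),0]$.
\end{enumerate}
The mode $(k,m)$ uses products of length $O(|k|+|m|)$. The sum in step (3) has $|m|$ terms, and each other operation increases the total size of the coefficients by a bounded factor.
\end{proof}

\subsection{Local set-up and the linearised control problem}
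Fix $(v^*,\x^*,A^*)$. Choose real-analytic coordinates $y\in\R^{11}$ on $\Dom\times\SL_3(\R)$ centred at $(\x^*,A^*)$; for the rest of this section, $y$ has this meaning. Let $\HL=\Hs^\sigma\times\R^{11}$ and $Y^*=(v^*,0)$. We identify a field $\psi$ with $(\psi,0)$ and let $\Pi_N$ act as the identity on $\R^{11}$. The Jacobian process $Y_t=(v_t,y_t)$ solves
\[
\dd Y_t=F(Y_t)\,\dd t+Q\,\dd W_t,\qquad F(v,y)=\big(\Delta v-b(v,v),\,G(y)v\big),
\]
where $G(y)v$ represents $(u(v)(\x),\nabla u(v)(\x)A)$ in the chart.

Since $\sigma>\frac92$, the map $y\mapsto G(y)\in\mathscr L(\Hs^\sigma,\R^{11})$ is $C^{1,\beta}$ for some $\beta\in(0,1)$. By (L), $G(0)$ is onto. Hence there are $r>0$ and $N_0$ such that, for $|y|\le3r$, the restriction of $G(y)$ to $\Pi_{N_0}\Hs^\sigma$ has a uniformly bounded right inverse.

For small $t$, the contraction argument for \eqref{eq:mild} gives $Y_t=\Phi_t(Y,\Gamma)$ with $|y_t|\le3r$, provided $\|Y-Y^*\|\le2r$ and $\sup\|\Gamma_s\|_\sigma\le2$. On this set, $\Phi_t$ is bounded in $C^{1,\beta}$, uniformly in $t$. Let $J_{s,t}$ be the propagator of $\dot\rho=DF(Y_t)\rho$. Then
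\[
D\Phi_t(Y,\Gamma)(\rho,\Gamma[h])=J_{0,t}\rho+\A_th,\qquad\A_th=\int_0^tJ_{s,t}Qh_s\,\dd s.
\]
Constants below may depend on $Y^*$, $r$ and $Q$.

\begin{lemma}[Bounds on the control and remainder]\label{l:control}
There is $p$ such that the following holds for all large $N$, with $\tau=N^{-3/2}$. If $\|Y-Y^*\|\le r$, then with probability at least $1-N^{-4}$ we have $\sup_{t\le2\tau}\|\Gamma_t\|_\sigma\le1$, and for every $\rho\in\HL$ there is $h\in L^2(0,2\tau;\Pi_{N^p}\Hs^0)$ with
\[
\|h\|_{L^2}\le\exp(N^{6/5})\|\rho\|,\qquad\|J_{0,2\tau}\rho+\A_{2\tau}h\|\le\tfrac14\|\rho\|.
\]
\end{lemma}

The control need not be adapted. We first show how the lemma is used.

\subsection{Coupling in finite time -- Proof of Proposition \ref{p:SF}}
For a large integer $i$, put
\[
\delta=2^{-i},\qquad N=i^{3/4},\qquad\tau_i=N^{-3/2}=i^{-9/8},\qquad M=\exp(N^{6/5})=\exp(i^{9/10}).
\]
Every fixed power of $M$ is negligible against every fixed positive power of $\delta^{-1}$.

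\smallskip
\emph{Step 1: If $\|Y-Y^*\|\le r$ and $\|Y'-Y\|\le\delta$, the processes started at $Y$ and $Y'$ can be coupled so that $\|Y_{2\tau_i}-Y'_{2\tau_i}\|\le\delta/2$ with probability at least $1-2i^{-3}$.}

Let $\rho=Y'-Y$. Divide $[0,2\tau_i]$ into $\lceil M^3\rceil$ equal intervals. Let $\mathcal E\subset L^2$ be the corresponding space of piecewise constant controls with values in $\Pi_{N^p}\Hs^0$. Its dimension $d$ is at most $M^4$. If $h^{\mathcal E}$ is the orthogonal projection of the control $h$ of Lemma \ref{l:control}, an integration by parts in time gives
\[
\sup_t\|\Gamma[h-h^{\mathcal E}]_t\|_\sigma\lesssim N^{2p}M^{-3/2}\|h\|_{L^2}=o(\delta).
\]
On the event of that lemma, we thus find $h\in\mathcal E$ with $\|h\|\le M\delta$ and remainder at most $\delta/3$.

Write $\Gamma=\Gamma[g]+\Gamma^\perp$, where $g$ is the projection of the white noise onto $\mathcal E$. It is a standard Gaussian vector, independent of $\Gamma^\perp$. Partition $\mathcal E$ into a grid of cubes of side $\sqrt\delta$, and let $c$ be the centre of the cube containing $g$. Let $h$ be the least-norm minimiser of
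\[
\big\|D\Phi_{2\tau_i}(Y,\Gamma[c]+\Gamma^\perp)(\rho,\Gamma[h])\big\|\quad\text{over }h\in\mathcal E,\ \|h\|\le M\delta.
\]
If $\sup_t\|\Gamma[c]_t+\Gamma^\perp_t\|_\sigma>2$, set $h=0$ instead. On the event of Lemma \ref{l:control}, the $C^{1,\beta}$ bound gives
\[
\|\Phi_{2\tau_i}(Y',\Gamma+\Gamma[h])-\Phi_{2\tau_i}(Y,\Gamma)\|\le\tfrac\delta3+CM\delta(d\delta)^{\beta/2}+C(M\delta)^{1+\beta}\le\tfrac\delta2.
\]

Given $\Gamma^\perp$, the shift $h$ is constant on each cube $\mathcal C$. Let $\mathsf n$ be the Gaussian density on $\mathcal E$. The conditional laws of $g+h$ and $g$ differ in total variation by at most
\[
M\delta\sum_{\mathcal C}|\mathsf n\mathbf 1_{\mathcal C}|_{BV}=M\delta\Big(\int_{\mathcal E}|\nabla\mathsf n|+\sum_{\mathcal C}\int_{\partial\mathcal C}\mathsf n\Big)\lesssim Md\sqrt\delta.
\]
This is at most $i^{-3}$ for large $i$. By maximal coupling, there is a path $\Gamma'$ with the law of $\Gamma$ that equals $\Gamma+\Gamma[h]$ outside an event of probability $i^{-3}$. We drive the second process by $\Gamma'$. Since $N^{-4}=i^{-3}$, the claim follows.

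\smallskip
\emph{Step 2: Conclusion.} Let $T=\sum_{i\ge i_0}2\tau_i$. It is finite and tends to zero as $i_0\to\infty$. Start from $Y^*$ and $Y'$ with $\|Y'-Y^*\|\le2^{-i_0}$. The couplings of Step 1 are Borel in the starting points, so we may concatenate them for $i=i_0,i_0+1,\dots$. If a step fails, or if the first process is farther than $r$ from $Y^*$, we continue independently. By path continuity,
\[
\P(Y_T\ne Y_T')\le\sum_{i\ge i_0}2i^{-3}+\P\Big(\sup_{t\le T}\|Y_t-Y^*\|>r\Big).
\]
The right side tends to zero as $i_0\to\infty$. The total variation distance between the two laws is nonincreasing in time, which proves the proposition.\qed

\subsection{Construction of the control -- Proof of Lemma \ref{l:control}}
We work on the event $\Omega_1=\{\sup_{t\le2\tau}\|\Gamma_t\|_\sigma\le1\}$, and stop stochastic integrals when $\|\Gamma_t\|_\sigma$ exceeds one. The complement of $\Omega_1$ has probability $O(N^{-q})$ for every $q$.

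\smallskip
\emph{Step 1: Reduction to low modes.} Let $\varrho\in\Hs^\sigma$ with $\Pi_N\varrho=0$. Then $\|e^{t\Delta}\varrho\|_\sigma\lesssim t^{-1/2}e^{-N^2t}\|\varrho\|_{\sigma-1}$. Duhamel's formula, \eqref{eq:b1} and the singular Gr\"onwall lemma give
\begin{align*}
\|J_{\tau,2\tau}\varrho\|&\lesssim\Big(\tau^{-1/2}e^{-N^2\tau}+\int_0^\tau(\tau-s)^{-1/2}s^{-1/2}e^{-N^2s}\,\dd s\Big)\|\varrho\|_{\sigma-1}\\
&\lesssim N^{-1/4}\|\varrho\|_{\sigma-1}.
\end{align*}
It therefore suffices to prove the following, outside an event of probability $O(N^{-5})$. For every $e=(e_v,e_y)\in\Pi_N\HL$ with $\|e\|\le1$, there is a control $h$ on $[0,\tau]$, with values in $\Pi_{N^p}\Hs^0$, such that
\begin{equation}\label{eq:goal}
\begin{gathered}
\|h\|_{L^2}\le\exp(N^{7/6}),\qquad\A_\tau h=e+\varrho+O(N^{-1}),\\
\text{where }\ \Pi_N\varrho=0\ \text{ and }\ \|\varrho\|_{\sigma-1}\lesssim1.
\end{gathered}
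\end{equation}
Indeed, we apply this to a multiple of $-\Pi_NJ_{0,\tau}\rho$ and extend $h$ by zero to $[\tau,2\tau]$.

\smallskip
\emph{Step 2: Small high modes.} We prove \eqref{eq:goal} under the condition
\begin{equation}\label{eq:tail}
q_j\lesssim\exp(-N^{11/10})\quad\text{for all }|j|>L,
\end{equation}
where $L\ge N$ is at most a fixed power of $N$. Under Assumption \ref{ass:Q}(2a), this holds with $L=N^{1+2/a}$. We shall find a control with values in $\Pi_L\Hs^0$ and norm at most $N^{CN}$. Thus errors of size $\exp(-cN^{11/10})$ in the operator $\A_\tau$ are harmless.

\emph{Truncating the noise.} Split the sum $\sum_{|j|>L}q_j^2|j|^{2\sigma}$ at $|j|=\exp(N^{11/10}/(2\sigma+3))$. Use \eqref{eq:tail} below this threshold and $\sigma'>\sigma$ above it. The sum is then $O(\exp(-cN^{11/10}))$. By Chebyshev's inequality, with a smaller $c$,
\[
\sup_{t\le\tau}\|(1-\Pi_L)\Gamma_t\|_\sigma\le\exp(-cN^{11/10})
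\]
outside an event of probability $O(N^{-5})$. Since $D\Phi_\tau$ is H\"older continuous, we may replace $Q$ by $\Pi_LQ$.

\emph{Truncating the equation.} Insert the Fourier weight $e^{t|\kk|/L}$ into the norms at time $t$. The weight is submultiplicative and increasing in $|\kk|$, so \eqref{eq:b1} remains valid, by \eqref{eq:w}. The heat semigroup absorbs its growth in time, and it is bounded on the modes of the noise. The contraction argument therefore bounds $v_t$ and $\A_th/\|h\|_{L^2}$ in the weighted norm. With $R=N^4L$, we obtain
\begin{equation}\label{eq:analytic}
\|(1-\Pi_R)v_t\|_\sigma\lesssim e^{-N^2},\quad\|(1-\Pi_R)\A_th\|\lesssim e^{-N^2}\|h\|_{L^2}\qquad(\tfrac\tau2\le t\le\tau).
\end{equation}
Let $\theta\le\tau/2$. On $[\tau-\theta,\tau]$, consider the Galerkin system in $\Pi_R\HL$ with drift $X_0=\Pi_RF$ and the same noise, started at
\[
\overline Y=(\overline v,\overline y)=\Pi_RY_{\tau-\theta}.
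\]
Subtract the mild equations and use \eqref{eq:analytic}. The Galerkin solution stays within $Ce^{-N^2}$ of $Y_t$. In the same way, for $h$ supported in $[\tau-\theta,\tau]$, its linear response differs from $\A_\tau h$ by $O(e^{-\beta N^2}\|h\|_{L^2})$.

\emph{Brackets.} With the convention $[X,V]=DV\,X-DX\,V$, a constant field $\psi\in\Pi_R\Hs^\sigma$ satisfies
\[
[X_0,\psi]=-\big(\Delta\psi-\Pi_R\tb(v,\psi),\,G(y)\psi\big),\qquad[X_j,[X_0,\psi]]=\Pi_R\tb(X_j,\psi).
\]
Consider the $O(N^3)$ vector fields
\begin{equation}\label{eq:fields}
\e_j\quad(|j|\le N),\qquad[X_0,\e_j]\quad(|j|\le N_0).
\end{equation}
By Lemma \ref{l:modes}, each is a combination of iterated brackets of length $n=O(N)$, with coefficients of total size $C^N$. The projection $\Pi_R$ does not affect the products in that lemma.

Trigonometric polynomials of degree $R$ extend holomorphically to a strip of width $1/R$, with bounded loss in the $\ell^1$ norm of their coefficients. Hence Lemma \ref{l:horm} applies to each field in \eqref{eq:fields}, conditionally on the past up to time $\tau-\theta$. We take for $\Lambda\ge N^8$ the integer part of a large fixed power of $N$, and $\theta$ as in that lemma. Outside an event of probability $O(N^3/\Lambda)$, the value at $\overline Y$ of every field in \eqref{eq:fields} is then reached, up to an error $\Lambda^{-1}$, by a control of norm at most $N^{CN}$.

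Given $e$, choose a bounded $\psi\in\Pi_{N_0}\Hs^\sigma$ with $G(\overline y)\psi=e_y$. Put $\varrho=-(\Pi_R-\Pi_N)\tb(\overline v,\psi)$, which is bounded in $\Hs^{\sigma-1}$. Then
\[
e+\varrho=-[X_0,\psi](\overline Y)+\big(e_v-\Delta\psi+\Pi_N\tb(\overline v,\psi)\big).
\]
The last term is bounded in $\Hs^{\sigma-1}$, so its Fourier coefficients are bounded in $\ell^1$. Combining the controls linearly proves \eqref{eq:goal}.

\smallskip
From now on, suppose that (2a) fails. Then (2b) holds, and $q_j>0$ for all $|j|>C_Q$, since otherwise $Q$ would have finite rank.

\smallskip
\emph{Step 3: A fixed number of modes is controlled at polynomial cost.} This is the classical argument of Norris \cite{Nor}. By Lemma \ref{l:modes}, we can fix $N_1\ge N_0+C_Q$ so that the vectors $X_j$, $|j|\le N_1$, and their iterated images under the maps $\psi\mapsto\psi_j:=\Pi_{N_1}\tb(X_j,\psi)$ span $\Pi_{N_1}\Hs^\sigma$. Let
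\[
\mathsf M_t=\Pi_{N_1}DF(Y_t)\Pi_{N_1},\qquad\dot\varphi_t=-\mathsf M_t^*\varphi_t,\qquad f_t^\psi=\langle\varphi_t,\psi\rangle,
\]
where $\varphi_0\in\Pi_{N_1}\HL$ is a deterministic unit vector and $\psi\in\Pi_{N_1}\Hs^\sigma$. The drift of $v_t$ is bounded in $\Hs^{\sigma-2}$. Hence $\dot f^\psi=-\langle\varphi,\mathsf M\psi\rangle$ is an It\^o process with bounded coefficients:
\[
\dd\dot f^\psi_t=O(1)\,\dd t+\sum_jf_t^{\psi_j}\,\dd W^j_t.
\]

Let $\eps\le\tau^{20}$ and suppose that $\sup_{[0,\tau]}|f^\psi|\le\eps$. The following hold outside an event of probability $O(\eps^q)$, for every $q$.
\begin{itemize}
\item The $C^{1/3}$ seminorm of $\dot f^\psi$ is at most $\eps^{-1/20}$. Difference quotients at scale $\eps^{3/4}$ then give $\sup|\dot f^\psi|\le3\eps^{1/5}$.
\item It\^o's formula for $(\dot f^\psi)^2$ and the exponential martingale inequality give $\sum_j\int_0^\tau|f^{\psi_j}|^2\,\dd t\le\eps^{1/6}$. Since $f^{\psi_j}$ is Lipschitz, $\sup|f^{\psi_j}|\le\eps^{1/20}$.
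\end{itemize}
Now take $\eps=N^{-p_0}$ with $p_0$ large, and suppose that $\sup|f^{X_j}|\le\eps$ for all $|j|\le N_1$. A fixed number of iterations gives $f_0^\psi=o(1)$ and $\dot f^\psi_0=o(1)$ for $\psi$ in a basis. Since $G(y)$ is uniformly onto, this forces $\|\varphi_0\|=o(1)$, which is false. So the supposition has probability $O(N^{-q})$ for every $q$, uniformly in $\varphi_0$.

Take a union bound over a $c\eps$-net of the unit sphere, whose dimension is fixed, and use the Lipschitz bound once more. Outside an event of probability $O(N^{-5})$,
\[
\max_{|j|\le N_1}\|f^{X_j}\|_{L^2(0,\tau)}\ge N^{-2p_0}\|\varphi_0\|\quad\text{for all }\varphi_0.
\]
By duality, $\dot\rho=\mathsf M_t\rho+Qh$ is exactly controllable in $\Pi_{N_1}\HL$ in time $\tau$, at cost $O(N^{2p_0})$.

\smallskip
\emph{Step 4: Conclusion.} Let $L=N^{2p_0+3}$. If $q_j<\exp(-N^{11/10})$ for some $C_Q<|j|\le L$, then (2b) gives \eqref{eq:tail} with $C_QL$ in place of $L$, and Step 2 applies. We may thus assume that $q_j\ge\exp(-N^{11/10})$ in this whole range.

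Put $\zeta_t=(t/\tau)(1-\Pi_{N_1})e$. By Step 3, there is $h^1$ of norm $O(N^{2p_0})$ such that
\[
\dot\rho=\mathsf M_t\rho+\Pi_{N_1}DF(Y_t)\zeta+Qh^1,\qquad\rho_0=0,\quad\rho_\tau=\Pi_{N_1}e.
\]
Then $\rho+\zeta$ goes from $0$ to $e$. It solves the full linearised equation with force $Qh^1+\mathsf r$, where
\[
\mathsf r_t=\dot\zeta_t-(1-\Pi_{N_1})DF(Y_t)(\rho_t+\zeta_t),\qquad\Pi_{N_1}\mathsf r_t=0,\qquad\|\mathsf r_t\|_{\sigma-1}\lesssim N^{2p_0+2}.
\]
Take $h=h^1+Q^{-1}\Pi_L\mathsf r$, whose norm is at most $\exp(N^{7/6})$. Since
\[
\int_0^\infty\|e^{t\Delta}(1-\Pi_L)\|_{\Hs^{\sigma-1}\to\Hs^\sigma}\,\dd t\lesssim L^{-1},
\]
omitting the force $(1-\Pi_L)\mathsf r$ changes the solution by $O(N^{-1})$. This proves \eqref{eq:goal} with $\varrho=0$.\qed

\section{Approximate controllability and weak irreducibility}\label{s:irred}
Consider the controlled equation $\partial_tv_t=\Delta v_t-b(v_t,v_t)+Qh_t$. Call $\psi\in\Hs^\sigma$ a \emph{kick} if, for all $v\in\Hs^\sigma$ and $\eta>0$, there are $t<\eta$ and $h\in L^2(0,t;\Hs^0)$ such that the solution started at $v$ satisfies
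\[
\|v_t-v-\psi\|_\sigma+\int_0^t\|v_s\|_\sigma\,\dd s<\eta.
\]

\begin{lemma}[Controllability]\label{l:kick}
Every element of $\Hs^\sigma$ is a kick.
\end{lemma}

\begin{proof}
The set of kicks is closed, and concatenation shows that it is stable under addition. So the fields all of whose real multiples are kicks form a closed subspace $\mathcal V$. Applying the force $c\,\e_j/t$ for a short time $t$ in \eqref{eq:mild} shows that $\e_j\in\mathcal V$ for $j\in\mathcal Z_0$.

Let $\psi\in\mathcal V$ be smooth. We claim that $-b(\psi,\psi)$ is a kick. Given $v$, choose a smooth $v'$ close to $v$. For small $\delta$, set
\[
\zeta_t=v'+\delta^{-1/2}\psi-(t/\delta)\,b(\psi,\psi),\qquad0\le t\le\delta.
\]
Then $\|\partial_t\zeta-\Delta\zeta+b(\zeta,\zeta)\|_\sigma\le C_{\psi,v'}\delta^{-1/2}$. Kick by $\delta^{-1/2}\psi$, and let the solution evolve freely for a time $\delta$. By \eqref{eq:b1}, its difference $\rho_t$ from $\zeta_t$ satisfies
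\[
\tfrac{\dd}{\dd t}\|\rho_t\|_\sigma^2\le C_\psi\delta^{-1}\|\rho_t\|_\sigma^2+C_{\psi,v'}\quad\text{as long as }\|\rho_t\|_\sigma\le1.
\]
Thus $\sup_{t\le\delta}\|\rho_t\|_\sigma^2\le e^{C_\psi}(\|\rho_0\|_\sigma^2+C_{\psi,v'}\delta)$. This is small if we choose first $v'$, then $\delta$, then the accuracy of the kick. Also, $\int_0^\delta\|\zeta_t\|_\sigma\,\dd t\to0$ as $\delta\to0$. A final kick by $-\delta^{-1/2}\psi$ proves the claim.

For $j\in\mathcal Z_0$ we have $b(\e_j,\e_j)=0$. Apply the claim to $n\e_j+c\psi/n$ and let $n\to\infty$. It follows that $-c\,\tb(\e_j,\psi)$ is a kick for every $c\in\R$, so $\tb(\e_j,\psi)\in\mathcal V$. Lemma \ref{l:modes} now gives $\mathcal V=\Hs^\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:control}]
Start from $v'$ and divide $[0,1]$ into $n$ equal intervals. At the beginning of each, kick the solution close to $\psi$, or close to $v''$ on the last interval, and then let it evolve freely. For large $n$ and accurate kicks, the resulting control $h$ satisfies both inequalities in the statement.

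By continuous dependence, they remain true for all $(v,\Gamma)$ near $(v',\Gamma[h])$. The law of $\Gamma$ is a centred Gaussian measure and $\Gamma[h]$ lies in its Cameron--Martin space. Every neighbourhood of $\Gamma[h]$ therefore has positive probability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:irred}]
For all $T,\eta>0$, the event $\{\sup_{t\le T}\|\Gamma_t\|_\sigma\le\eta\}$ has positive probability. On it, consider $\widetilde v=v-\Gamma$, which solves $\partial_t\widetilde v=\Delta\widetilde v-b(v,v)$. Incompressibility gives
\[
|\langle b(v,v),\widetilde v\rangle_0|=|\langle b(v,\Gamma),\widetilde v\rangle_0|\lesssim\eta(\|\widetilde v\|_1+\eta)\|\widetilde v\|_0.
\]
For $s\in\{1,2\}\cup[3,\sigma]$, estimates \eqref{eq:b1} and \eqref{eq:b2} give
\[
|\langle b(v,v),\widetilde v\rangle_s|\lesssim(\|\widetilde v\|_s+\eta)(\|\widetilde v\|_{s+1}+\eta)\|\widetilde v\|_{s+1}.
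\]
For small $\eta$, we conclude that
\[
\tfrac{\dd}{\dd t}\|\widetilde v\|_s^2+\|\widetilde v\|_{s+1}^2\le\eta^2.
\]
This holds unconditionally for $s=0$. For the other values of $s$, it holds while $\|\widetilde v\|_s$ is below a small constant.

There is thus $T_1=T_1(R,\eta)$ with $\|\widetilde v_{T_1}\|_0\le2\eta$. Once $\|\widetilde v\|_s=O(\eta)$, this bound persists, and within one unit of time there is an instant at which $\|\widetilde v\|_{s+1}=O(\eta)$. Applying this for $s=0,1,\dots,\lfloor\sigma\rfloor,\sigma$ gives $\|v_T\|_\sigma\le C\eta$ at $T=T_1+\sigma+1$. It remains to take $\eta$ small.
\end{proof}

\appendix
\section{A quantitative H\"ormander lemma}\label{app}
We use the Carbery--Wright inequality \cite[Theorem 8]{CW}. There is an absolute constant $C_1$ such that every nonzero polynomial $\mathsf p$ of degree at most $D$ in finitely many independent Gaussian variables satisfies
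\begin{equation}\label{eq:CW}
\P(|\mathsf p|\le\eps\|\mathsf p\|_{L^2})\le C_1D\eps^{1/D}\qquad(\eps>0).
\end{equation}
By approximation, it holds for nonzero elements of the sum of the Wiener chaoses of order at most $D$.

\begin{lemma}\label{l:horm}
There are absolute constants $A\ge20$ and $\Lambda_0$ with the following property. Let $\Lambda\ge\Lambda_0$ and $1\le d,m,n\le\Lambda$ be integers. Let $X_1,\dots,X_m\in\R^d$ be constant vectors, and let $X_0$ be a real-analytic vector field near $Y_0\in\R^d$. Let $V$ be a linear combination of brackets
\[
[X_{i_1},[\dots,[X_{i_l},X_k]\dots]],\qquad0\le l\le n,\quad k\ge1,
\]
with coefficients of total absolute value at most $\Lambda^n$. Suppose that $X_0,\dots,X_m$ and $V$ are holomorphic and bounded by $\Lambda$ on the complex ball of radius $\Lambda^{-1}$ around $Y_0$.

Let $\dd Y_t=X_0(Y_t)\,\dd t+\sum_kX_k\,\dd W_t^k$, with Jacobian $J_{s,t}$, and put $\theta=\Lambda^{3-A}$. Then, with probability at least $1-\Lambda^{-1}$, the process stays in the ball up to time $\theta$, and there is $h\in L^2(0,\theta;\R^m)$ with
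\[
\|h\|_{L^2}\le\Lambda^{9An},\qquad\Big|\sum_k\int_0^\theta J_{t,\theta}X_kh^k_t\,\dd t-V(Y_0)\Big|\le\Lambda^{-1}.
\]
\end{lemma}

\begin{proof}
In this proof, $C$ is absolute and independent of $A$. Let $s=\Lambda^{-A}$ and $\eps=s^{4n}$.

Put $\varphi_t=J_{0,t}^{-\top}\varphi_0$. The pair $\zeta_t=(Y_t,\varphi_t)$ is a diffusion with vector fields $\widehat X_i=(X_i,-DX_i^\top\varphi)$. For a vector field $X$, let $f_X(\zeta)=\langle\varphi,X(Y)\rangle$. Then $\widehat X_if_X=f_{[X_i,X]}$.

Let $\Sigma$ be the set of unit vectors $\varphi_0$ with $|\langle\varphi_0,V(Y_0)\rangle|\ge1/(4\Lambda)$. Fix $\varphi_0\in\Sigma$, and let $\mathcal D$ and $\mathcal D'$ be the real balls around $(Y_0,\varphi_0)$ of radii $\Lambda^{-4}$ and $2\Lambda^{-4}$. Cauchy's estimates give $|DX_0|,|DV|\le2\Lambda^2$ there. In particular, $|f_V|\ge1/(8\Lambda)$ on $\mathcal D$. We stop $\zeta_t$ when it leaves $\mathcal D'$.

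\smallskip
\emph{Step 1: For every starting point $\zeta\in\mathcal D$,}
\begin{equation}\label{eq:half}
\P_\zeta\Big(\max_{k\ge1}\sup_{t\le s}|f_{X_k}(\zeta_t)|\ge\eps\Big)\ge\tfrac12.
\end{equation}
Put $L_k=\widehat X_k$ for $k\ge1$, and $L_0=\widehat X_0+\frac12\sum_{k\ge1}L_k^2$. For a word $\alpha=(\alpha_1,\dots,\alpha_l)$ in $\{0,\dots,m\}$, let $L_\alpha=L_{\alpha_1}\cdots L_{\alpha_l}$.

The function $f_V$ is a combination of functions $L_\alpha f_{X_k}$ with $|\alpha|\le2n$ and $k\ge1$, with coefficients of total size at most $\Lambda^n(m+1)^n$. Hence there are $f=f_{X_k}$ and a word $\alpha^*$ with
\[
|\alpha^*|\le2n,\qquad|L_{\alpha^*}f(\zeta)|\ge\Lambda^{-Cn}.
\]
Let $D=10n$. Apply Cauchy's estimate at most $2D+2$ times, starting from the complex ball of radius $1/(2\Lambda)$ and losing $1/(8\Lambda(D+1))$ in radius each time. This gives $|L_\alpha f|\le\Lambda^{Cn}$ on $\mathcal D'$ for $|\alpha|\le D+1$.

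Set $\dd W^0_t=\dd t$. Up to the exit time, the It\^o--Taylor formula reads $f(\zeta_t)=\mathsf p_t+\mathsf R_t$, where
\[
\mathsf p_t=\sum_{|\alpha|\le D}L_\alpha f(\zeta)\,I_\alpha(t),\qquad I_\alpha(t)=\int_{0<t_1<\dots<t_l<t}\dd W^{\alpha_1}_{t_1}\cdots\dd W^{\alpha_l}_{t_l}.
\]
The remainder is a sum of $(m+1)^{D+1}$ iterated integrals of length $D+1$. Their integrands, set to zero after the exit time, are bounded by $\Lambda^{Cn}$. Thus
\begin{equation}\label{eq:rem}
\|\mathsf R_t\|_{L^2}\le\Lambda^{Cn}s^{5n}\qquad(t\le s).
\end{equation}

We next bound $\mathsf p_t$ from below. Write a word as $\alpha=(0^{c_0},k_1,0^{c_1},\dots,k_j,0^{c_j})$, where $k_i\ge1$ and $0^c$ is a string of $c$ zeros. Integrating out the time letters gives
\[
I_\alpha(t)=\int_{0<t_1<\dots<t_j<t}\ \prod_{i=0}^j\frac{r_i^{c_i}}{c_i!}\ \dd W^{k_1}_{t_1}\cdots\dd W^{k_j}_{t_j},
\]
where $r_i=t_{i+1}-t_i$, $t_0=0$ and $t_{j+1}=t$. Integrals with different strings $(k_1,\dots,k_j)$ are orthogonal. Keep only the string of $\alpha^*$, and put $\ell=s/(D+1)$. The It\^o isometry gives
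\[
\int_0^s\E\,\mathsf p_t^2\,\dd t\ge\int_{[0,\ell]^{j+1}}P(r)^2\,\dd r,\qquad P(r)=\sum_{c_0+\dots+c_j\le D-j}L_\alpha f(\zeta)\prod_{i=0}^j\frac{r_i^{c_i}}{c_i!}.
\]
The orthonormal Legendre polynomial of degree $q$ on $[0,1]$ has coefficients bounded by $16^q$. In $j+1$ variables, there are $\binom{D+1}{j+1}\le2^{D+1}$ tensor products of total degree at most $D-j$. So every monomial coefficient of $P(\ell\,\cdot)$ is at most $32^{D+1}\|P(\ell\,\cdot)\|_{L^2([0,1]^{j+1})}$ in absolute value.

Apply this to the monomial of $\alpha^*$, for which $j+\sum c_i\le2n$. We find a deterministic $t\le s$ with $\|\mathsf p_t\|_{L^2}\ge\Lambda^{-Cn}s^{3n}$. By \eqref{eq:CW}, with probability at least $\frac34$,
\[
|\mathsf p_t|\ge(4C_1D)^{-D}\|\mathsf p_t\|_{L^2}\ge\Lambda^{-Cn}s^{3n}.
\]
We now fix $A$ so large that the right side exceeds $2\eps$, and that \eqref{eq:rem} gives $\P(|\mathsf R_t|>\eps)\le\frac18$. By Doob's inequality, the probability of leaving $\mathcal D'$ before time $s$ is also at most $\frac18$. This proves \eqref{eq:half}.

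\smallskip
\emph{Step 2: All covectors at once.} Let $\Omega_2$ be the event that $|\sum_kX_kW_t^k|\le\Lambda^{-5}$ for all $t\le\theta$. Its complement has probability at most $\Lambda^{16-A}$. On $\Omega_2$, we have $|Y_t-Y_0|\le2\Lambda^{-5}$ and $|J_{0,t}^{\pm1}-\mathrm{Id}|\le\Lambda^{-5}$ for $t\le\theta$, so $\zeta_t$ stays in $\mathcal D$.

The interval $[0,\theta]$ consists of $\Lambda^3$ intervals of length $s$. By \eqref{eq:half} and the Markov property,
\[
\P\Big(\Omega_2\cap\Big\{\max_k\sup_{t\le\theta}|\langle\varphi_t,X_k\rangle|<\eps\Big\}\Big)\le2^{-\Lambda^3}.
\]
The set $\Sigma$ has an $\eps/(4\Lambda)$-net with at most $(12\Lambda/\eps)^d\le\exp(CA\Lambda^2\log\Lambda)$ points. Hence, with probability at least $1-\Lambda^{-1}$, the event $\Omega_2$ occurs and
\[
\max_k\sup_{t\le\theta}|\langle\varphi_t,X_k\rangle|\ge\eps/2\quad\text{for all }\varphi_0\in\Sigma.
\]
These functions of $t$ are $4\Lambda^3$-Lipschitz, so one of them has $L^2(0,\theta)$ norm at least $\eps^2$.

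\smallskip
\emph{Step 3: Duality.} Let $\mathcal Rh=\sum_k\int_0^\theta J_{0,t}^{-1}X_kh^k_t\,\dd t$. On the event of Step 2,
\[
|\langle\varphi_0,V(Y_0)\rangle|\le\frac{|\varphi_0|}{4\Lambda}+\Lambda\eps^{-2}\|\mathcal R^*\varphi_0\|_{L^2}\quad\text{for all }\varphi_0\in\R^d.
\]
By the separation theorem for convex sets, there is $h$ with $\|h\|_{L^2}\le\Lambda\eps^{-2}\le\Lambda^{9An}$ and $|\mathcal Rh-V(Y_0)|\le1/(4\Lambda)$. Applying $J_{0,\theta}=\mathrm{Id}+O(\Lambda^{-5})$ completes the proof.
\end{proof}

\end{document}
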